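\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}

\title{Beyond Divisible Requests: An Exact Characterization of\\ Online Allocation with Convex Costs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study online allocation with convex costs when requests are indivisible. Each request offers a menu of resource bundles, and one bundle must be chosen on arrival. For divisible requests, a differential equation describes the optimal guarantees. We determine all guarantees that randomized algorithms can achieve for indivisible requests of arbitrary size, for every convex cost function.

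The answer comes from one probabilistic transform. Given a random load $X$, let $\widehat X$ be the sum of those record values in an i.i.d.\ sample of $X$ that lie below a further independent copy. The optimal competitive ratio for the cost $f$ is exactly $\sup_X \E f(\widehat X)/\E f(X)$. For $f(y)=y^\sigma$, and more generally for costs of degree $\sigma$ that grow regularly at that rate, it is the $\sigma$-th moment of a generalized Dickman variable. This is $5$ for quadratic and $41.5$ for cubic costs, against $4$ and $27$ for divisible requests. An explicit algorithm with nonlinear prices attains these values up to a factor $1+\eps$. The same formula gives the optimal ratio for every concave return function. The main tool is a sharp decoupling inequality in the convex order.
\end{abstract}

\section{Introduction}

In online resource allocation, requests arrive one at a time and must be served without knowledge of later demand. Often supply is not fixed, and more of a resource can be produced at an increasing marginal cost. Energy in a data center and congestion in a network are standard examples. This is \emph{online allocation with convex costs} (OACC).

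For divisible requests the problem is well understood. Following Blum et al.~\cite{BGMS}, Huang and Kim~\cite{HK} characterized competitive pricing rules by a differential inequality and solved it for power costs. Sang, Sun and Tan~\cite{SST} treated costs of bounded elasticity and described a whole space of optimal rules. Devanur and Jain~\cite{DJ} gave a parallel theory for concave returns. Actual jobs and bundles usually cannot be split, however, and here the literature has two limitations.
\begin{itemize}
\item \emph{Reliance on small requests.} The optimal rules carry over to indivisible requests at the price of an additive loss \cite{HK}. That loss is negligible only when requests are small compared with the final loads.
\item \emph{No matching bounds for randomized algorithms.} For large requests, the deterministic ratio is known for power costs, and randomization is known to help \cite{Car}. To our knowledge, the optimal randomized ratio has not been determined for any strictly convex power, even the square. No analogue of the differential equation was available for general costs.
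\end{itemize}
In this paper we remove both limitations for requests that choose among bundles.

\subsection{Our Contributions and Techniques}

Our main result (Theorem~\ref{thm:main}) is a necessary and sufficient condition for a guarantee to be achievable. Let $f$ be convex and let $h$ be any function. A randomized algorithm that pays $f$ per resource can compete with every offline allocation that pays $h$ if and only if
\[
\E f(\widehat X)\le \E h(X)\qquad\text{for every finitely valued random variable }X\ge0 .
\]
Multiplicative ratios, additive losses and resource augmentation are all special choices of $h$. A companion condition settles combinatorial auctions in which a bundle holds at most one unit of each good. The theorem assumes no smoothness, no bound on elasticity, and no bound on values or request sizes.

We then evaluate the condition. For $f(y)=y^\sigma$ and the elastic costs of \cite{SST}, the optimal ratio is a Dickman moment $C_\sigma$ (Theorem~\ref{thm:power}). An explicit algorithm attains it up to a factor $1+\eps$ (Theorem~\ref{thm:alg}). For concave returns we obtain the optimal ratio of each return function, and its worst value is $1/2$. A variant of that instance shows that $1/2$ is optimal for online submodular welfare even with unlimited computation (Proposition~\ref{prop:osw}).

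The two directions of the proof meet at the same distribution. For the upper bound, minimax lets us assume a prior over instances, and we sample each decision from the posterior of the offline decision. The load on a resource is then a decoupled version of the offline load $X$. We prove that it is always dominated by $\widehat X$ in the convex order (Theorem~\ref{thm:dec}). For the lower bound, we take the points of a product probability space as the resources. Whatever options the algorithm picks, the empirical law of its loads is then close to that of $\widehat X$, unless it happens to guess an offline decision. Correlating decisions is therefore of no use.

Our exact results need bundles. When every option uses a single resource, as in the baseline model of \cite{SST}, our upper bounds apply but need not be tight. There we prove that indivisibility still has a positive price for every power $\sigma>1$ (Theorem~\ref{thm:single}), and we leave the exact value open.

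\subsection{Further Related Work}

\emph{Online load balancing.} Awerbuch et al.~\cite{AAG} introduced load balancing with power costs. Caragiannis~\cite{Car} showed that the deterministic ratio on unrelated machines is $(2^{1/\sigma}-1)^{-\sigma}$. For integers $2\le\sigma\le137$ he also gave better randomized algorithms, which round an online fractional solution independently. His bound for $\sigma=2$ is $5$, and his numerical bounds for larger integers are in line with $C_\sigma$. We claim no novelty for the upper bound at those exponents. Borst and Kashaev~\cite{BK} showed that $5$ is optimal for independent rounding on unrelated machines. They reached $4.9843$ by correlating decisions and proved a lower bound of $4$ for all algorithms. Li, Li and Nagarajan~\cite{LLN} give a tight analysis for generalized network design with power costs. Non-separable objectives are treated in \cite{Azar,KMPS25}, with non-sharp constants.

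\emph{Online submodular welfare.} Greedy is $1/2$-competitive \cite{LLN06}. Kapralov, Post and Vondr\'ak~\cite{KPV} proved that polynomial-time algorithms cannot do better unless $\mathrm{NP}=\mathrm{RP}$. Liang et al.~\cite{Liang} conjectured that unlimited computation beats $1/2$. Proposition~\ref{prop:osw} refutes this. We know of no earlier unconditional proof, but the argument is short and we do not insist on priority.

\emph{Minimax and decoupling.} Kesselheim, Molinaro, Patton and Singla~\cite{KMPS26} solve fractional online problems by minimax, following the posterior mean of the offline optimum. We borrow this reduction and use a posterior sample. Decoupling inequalities for tangent sequences are classical \cite{Hit,dlPG}. Makarychev and Sviridenko~\cite{MS} used a sharp Poisson comparison for offline problems with convex costs, which corresponds to a trivial filtration. We are not aware of an earlier sharp convex-order bound for general filtrations. Our proof uses Garsia's argument for compensators \cite{Garsia} and an idea from Lorentz's rearrangement inequality \cite{Lorentz}. The level-by-level potential in our algorithm resembles the one used for allocation with free disposal \cite{DHKMY}.

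\section{Problem Formulation, Assumptions, and Preliminaries}

\subsection{Problem Formulation}

There are $m$ resources, each with cost function $f$. Request $t\in[n]$ reveals a finite menu $K_t$. Option $k\in K_t$ has value $v_{t,k}\in\R$ and consumes $w_{t,k,j}\ge0$ units of resource $j$. The algorithm must immediately choose one option $k_t$. Rejection, when allowed, is an option with zero value and zero consumption. An allocation $\kk=(k_t)$ has value and loads
\[
V(\kk)=\sum_t v_{t,k_t},\qquad y_j(\kk)=\sum_t w_{t,k_t,j},
\]
and the objective is $V(\kk)-\sum_j f(y_j(\kk))$. The request sequence is fixed in advance. The algorithm knows only $m$ and $f$, and it may randomize. The model includes the following problems.
\begin{itemize}
\item \emph{Combinatorial auctions with production costs} \cite{BGMS,HK}. All consumptions are $0$ or $1$. We call these \emph{unit bundles}.
\item \emph{Generalized load balancing and network design} \cite{AAG,LLN}. All values are zero, and requests cannot be rejected.
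\item \emph{Allocation with concave returns} \cite{DJ}. Here $f=-g$ with $g$ concave.
\end{itemize}

\begin{definition}[Guarantee]\label{def:guar}
An algorithm \textbf{guarantees} a function $h:\R_+\to\R$ if, for every instance and every allocation $\kk^*$, its allocation $\kk$ satisfies
\[
\E\Big[V(\kk)-\sum_j f(y_j(\kk))\Big]\ \ge\ V(\kk^*)-\sum_j h(y_j(\kk^*)).
\]
It is \textbf{$\alpha$-competitive} if it guarantees $\alpha f$.
\end{definition}

With zero values this is the usual competitive ratio for minimizing cost or maximizing return. With values, it applies the factor to the cost alone. Some change from the profit ratio of \cite{HK,SST} is unavoidable, because that ratio is infinite for indivisible requests. To see this, let $f(y)=y^2$ and offer unit requests of values $1+\eta^n,\dots,1+\eta^2,1+\eta$ on one resource, with $\eta$ small. Only one can be served profitably. Some request is the first one served with probability at most $1/n$. Stopping the sequence there leaves the algorithm at most a fraction $1/n+\eta$ of the optimal profit.

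For divisible requests and $f(y)=y^\sigma$, Definition~\ref{def:guar} recovers the known theory. The optimal price $\sigma f'(y)$ of \cite{HK,SST} is $\sigma^\sigma$-competitive in our sense. Scaling $\kk^*$ down by $\alpha^{-1/(\sigma-1)}$ turns any factor $\alpha$ into the profit ratio $\alpha^{1/(\sigma-1)}$. Thus $\sigma^\sigma$ corresponds to their optimal profit ratio $\sigma^{\sigma/(\sigma-1)}$.

\subsection{Assumptions}

\begin{assumption}\label{ass}
The function $f:\R_+\to\R$ is continuous and convex, and $f(0)=0$.
\end{assumption}

We call $f$ a \emph{cost} if it is positive on $(0,\infty)$. We call $g=-f$ a \emph{return} if it is positive on $(0,\infty)$; it is then nondecreasing. For a cost, $\alpha_\star(f)$ is the infimum of the factors $\alpha$ achievable for every $m$. For a return, $\alpha_\star(g)$ is the supremum. We say that $f$ has \textbf{degree $\sigma$} if
\begin{equation}\label{eq:deg}
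f(\lambda y)\le\lambda^\sigma f(y)\qquad\text{for all }\lambda\ge1,\ y\ge0 .
\end{equation}
The $(\tau,\sigma)$-elastic costs of \cite{SST} satisfy $yf''(y)\le(\sigma-1)f'(y)$ and so have degree $\sigma$.

\subsection{Preliminaries}

Throughout, $N$ is a unit-rate Poisson process with points $S_1<S_2<\cdots$, and $Z$ is an independent exponential variable of mean one. For a bounded random variable $X\ge0$, put
\[
a_X(\theta)=-\ln\Pr[X\ge\theta],\qquad q_X(s)=\mathrm{Leb}\{\theta>0: a_X(\theta)<s\}.
\]
The function $q_X$ is nondecreasing and vanishes for $s\le0$, and $q_X(Z)$ has the law of $X$.

\begin{definition}[Record and Hardy Transforms]
For bounded $X\ge0$, let
\begin{align*}
\widehat X&=\sum_{i\ge1}q_X(Z-S_i)=\int_0^\infty N\big((Z-a_X(\theta))_+\big)\dd\theta,\\
\overline X&=\int_0^Z q_X(s)\dd s=\int_0^\infty (Z-a_X(\theta))_+\dd\theta .
\end{align*}
\end{definition}

Both transforms have mean $\E X$. Given $Z$, the positive numbers $Z-S_i$ form a Poisson process on $(0,Z)$. If $X$ has no atoms, the record values of an i.i.d.\ sample of $X$ are distributed as the $q_X(S_i)$, which gives the description in the abstract. For $X\equiv1$ we get $\widehat X=N(Z)$, and $\Pr[\widehat X\ge i]=2^{-i}$.

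We write $U\preceq U'$ for the \emph{convex order}: $\E f(U)\le\E f(U')$ for every continuous convex $f$ on $\R_+$.

\section{Optimal Guarantees}

This section states the characterization, the inequality behind it, and its evaluation for costs of bounded degree.

\subsection{Characterizing the Achievable Guarantees}

\begin{theorem}[Exact Characterization]\label{thm:main}
Let $f$ satisfy Assumption~\ref{ass}, and let $h:\R_+\to\R$ be arbitrary.
\begin{enumerate}
\item[(i)] Randomized online algorithms can guarantee $h$ for every $m$ if and only if $\E f(\widehat X)\le\E h(X)$ for every $X\ge0$ taking finitely many values.
\item[(ii)] For unit bundles, they can do so if and only if $\E f(N(\overline X))\le\E h(X)$ for every $X$ taking finitely many nonnegative integer values.
\end{enumerate}
In both parts, the condition is already necessary for instances with zero values.
\end{theorem}

The proof is in Appendix~\ref{app:main}. Taking $h=\alpha f$ gives, for every cost $f$ and every return $g$,
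\begin{equation}\label{eq:ratio}
\alpha_\star(f)=\sup_X\frac{\E f(\widehat X)}{\E f(X)},\qquad
\alpha_\star(g)=\inf_X\frac{\E g(\widehat X)}{\E g(X)},
\end{equation}
where $X\ge0$ is finitely valued and not identically zero. Sufficiency is proved resource by resource, so each resource may have its own pair $(f_j,h_j)$. Necessity persists when rejection is allowed, since we can give every other option the same very large value.

As an example of part (ii), let $f(y)=y^2$. The condition reads $\E\overline X^2+\E X\le\E h(X)$. By Hardy's inequality, $h(y)=4y^2+y$ is achievable.

\subsection{Connecting OACC to Decoupling}

Suppose that the instance and the benchmark allocation come from a known prior. The algorithm can choose each option with the posterior probability that the benchmark chooses it. It then collects the benchmark's expected value, and only the cost remains to be bounded.

\begin{theorem}[Sharp Decoupling]\label{thm:dec}
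Let $\F_1\subseteq\dots\subseteq\F_n$ be a filtration on a finite probability space. Let $d_1,\dots,d_n\ge0$ be random variables, not necessarily adapted, with sum $X$. Given $\F_n$, let $e_1,\dots,e_n$ be independent, where $e_t$ has the conditional law of $d_t$ given $\F_t$. Then
\[
e_1+\dots+e_n\ \preceq\ \widehat X .
\]
If all $d_t$ take values in $\{0,1\}$, then $e_1+\dots+e_n\preceq N(\overline X)$.
\end{theorem}

The proof is in Appendix~\ref{app:dec}. The bound depends only on the law of $X$, and Appendix~\ref{app:nec} shows that it cannot be improved. In the extremal process, the offered sizes increase over time and the benchmark accepts exactly one, at an unpredictable moment.

\subsection{Computing the Optimal Ratio}

For $\sigma>0$ define
\[
D_\sigma=\sum_{i\ge1}e^{-S_i/\sigma},\qquad C_\sigma=\E D_\sigma^{\,\sigma}.
\]
The variable $D_\sigma$ has the generalized Dickman law. Its $j$-th cumulant is $\sigma/j$, and it has all exponential moments.

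\begin{theorem}[Costs of Bounded Degree]\label{thm:power}
Let $\sigma\ge1$. Every cost $f$ of degree $\sigma$ has $\alpha_\star(f)\le C_\sigma$. Equality holds if also $f(\lambda y)/f(y)\to\lambda^\sigma$ as $y\to\infty$ for each $\lambda>0$. Moreover, $C_\sigma=\Theta\big((c\sigma)^\sigma\big)$, where
\[
c=\frac1{e\ln2}\exp\Big(\int_0^1\frac{2^x-1}{x}\dd x\Big)\approx1.2226 .
\]
\end{theorem}

The proof is in Appendix~\ref{app:power}. The equality case includes $y^\sigma$ and all polynomials of degree $\sigma$ with nonnegative coefficients. It also includes every $(\tau,\sigma)$-elastic cost for which $yf''(y)/f'(y)$ tends to $\sigma-1$. For integer $\sigma$, the cumulants give
\[
C_\sigma=\sum_{\mathcal P}\ \prod_{B\in\mathcal P}\frac{\sigma}{|B|},
\]
where $\mathcal P$ ranges over the partitions of $\{1,\dots,\sigma\}$. The table compares the optimal ratios for minimizing $\sum_jy_j^\sigma$. Its last column gives the growth of their $\sigma$-th roots.

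\begin{center}
\begin{tabular}{l|c|ccc|c}
 & ratio & $\sigma=2$ & $\sigma=3$ & $\sigma=4$ & large $\sigma$\\ \hline
divisible & $\sigma^\sigma$ & $4$ & $27$ & $256$ & $\sigma$\\
indivisible, randomized & $C_\sigma$ & $5$ & $41.5$ & $482.3$ & $1.2226\,\sigma$\\
indivisible, deterministic \cite{Car} & $(2^{1/\sigma}-1)^{-\sigma}$ & $5.83$ & $56.9$ & $780.3$ & $1.4427\,\sigma$
\end{tabular}
\end{center}

\section{Applications of the Characterization}

We give an explicit algorithm, treat concave returns, and then turn to options that use a single resource.

\subsection{Constructing an Optimal Algorithm}

The algorithm behind Theorem~\ref{thm:main} is not constructive. For costs of degree $\sigma\ge1$ we can replace it by a pricing rule. Define
\begin{equation}\label{eq:phi}
\phi(s)=\E\Big[\big(1+e^{s/\sigma}D_\sigma\big)^\sigma-\big(e^{s/\sigma}D_\sigma\big)^\sigma\Big].
\end{equation}
For integer $\sigma$ this is a polynomial in $e^{s/\sigma}$. For example, $\phi(s)=1+4e^{s/2}$ when $\sigma=2$.

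Fix $\eps\in(0,1]$, and let $L=\lceil4\sigma/\eps\rceil$ and $\delta=1/L$. Resource $j$ has its own cost $f_j$. It keeps a nonincreasing step function $T_j$ on $(0,\infty)$, initially zero, and posts the tariff
\[
p_j(w)=(1+\eps)\,w\inf_{z\ge w}\frac{Q_j(z)}{z},\qquad\text{where}\quad Q_j(z)=\int_0^z\phi(T_j(\theta))\dd f_j(\theta),
\]
with $p_j(0)=0$.

\medskip
\noindent\textbf{Algorithm 1.} When request $t$ arrives, repeat steps 1 and 2 exactly $L$ times, then do step 3.
\begin{enumerate}
\item Pick an option $k$ maximizing $v_{t,k}-\sum_jp_j(w_{t,k,j})$.
\item For each $j$ with $w=w_{t,k,j}>0$, find $z\ge w$ attaining the infimum in $p_j(w)$ up to a factor $e^\delta$. Add $\delta w/z$ to $T_j$ on $(0,z]$.
\item Serve the request with one of the $L$ picks, chosen uniformly at random.
\end{enumerate}

\begin{theorem}[Explicit Algorithm]\label{thm:alg}
If every $f_j$ is a cost of degree $\sigma$, then Algorithm 1 is $(1+\eps)C_\sigma$-competitive.
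\end{theorem}

The proof is in Appendix~\ref{app:alg}. Step 2 books a request of size $w$ as a fraction $w/z$ of a larger request of size $z$. This allows the analysis to treat the benchmark's whole load on a resource as one request. The algorithm needs only $L$ demand queries per request and one-dimensional minimizations. In routing, each demand query is a shortest-path computation.

\subsection{Handling Concave Returns}

Equation~\eqref{eq:ratio} is an indivisible counterpart of the curve-by-curve theory of \cite{DJ}. The same Dickman moment appears.

\begin{corollary}[Concave Returns]\label{cor:ret}
For $0<\sigma<1$, the return $g(y)=y^\sigma$ has $\alpha_\star(g)=C_\sigma$. Every return has $\alpha_\star(g)\ge1/2$, with equality for $g(y)=\min\{y,1\}$.
\end{corollary}

In online submodular welfare, each item goes to one bidder and affects only that bidder. The hard instance for $\min\{y,1\}$ can be given this form.

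\begin{proposition}[Submodular Welfare]\label{prop:osw}
No randomized online algorithm for welfare maximization with coverage valuations has a competitive ratio above $1/2$, whatever its running time.
\end{proposition}

The proofs are in Appendices~\ref{app:power} and~\ref{app:osw}.

\subsection{Extension: OACC with Single-Resource Options}

When each option uses one resource, the algorithm can correlate its decisions to reduce the variance of each load \cite{BK}. We show that this cannot recover the divisible ratio.

\begin{theorem}[Single-Resource Options]\label{thm: single}\label{thm:single}
Let $f(y)=y^\sigma$ with $\sigma>1$, and suppose that every option uses a single resource. An algorithm that is $\alpha$-competitive for every $m$ has
\[
\alpha\ \ge\ C'_\sigma:=\frac{e-1}{(e^{1/\sigma}-1)^\sigma}\ >\ \sigma^\sigma .
\]
\end{theorem}

The proof is in Appendix~\ref{app:single}. For $\sigma=2$ it raises the lower bound for unrelated machines from $4$ \cite{BK} to $4.08$. The constant $C'_\sigma$ is the cost of spacing a resource's requests evenly, which is a known extremal principle for queues \cite{Hajek}.

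\section{Conclusions and Future Work}

We characterized the guarantees achievable for indivisible bundle requests under any separable convex cost. The record transform takes the role that a differential equation has for divisible requests. For costs of degree $\sigma$ it yields the ratio $C_\sigma$ and an explicit pricing rule.

Three questions remain open. First, for single-resource options we only place the ratio between $C'_\sigma$ and $C_\sigma$. The corresponding question for $g(y)=\min\{y,1\}$ is AdWords with general bids, whose ratio was recently shown to be below $1-1/e$ \cite{PZ}. Second, we have no efficient algorithm attaining \eqref{eq:ratio} for an arbitrary $f$. Third, our proof is one-dimensional, and we do not know whether $C_\sigma$ also suffices for non-separable costs with monotone gradients.

\appendix

\section{Proof of Theorem~\ref{thm:dec} (Sharp Decoupling)}\label{app:dec}

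\subsection{Preliminaries}

A \emph{test function} is a convex Lipschitz function $\chi$ on $\R_+$ with $\chi(0)=0$. Every continuous convex function on $\R_+$ is an increasing limit of convex Lipschitz functions. For integrable variables it therefore suffices to check $\preceq$ on test functions. The order is preserved by adding independent variables. Convexity gives
\begin{equation}\label{eq:chord}
\chi(x)\le\frac xz\,\chi(z)\qquad(0\le x\le z,\ z>0).
\end{equation}
In particular, $\chi(x)+\chi(x')\le\chi(x+x')$.

For a finite measure $\nu$ with finite support in $(0,\infty)$, let $Y_\nu=\sum_x xN_x$, where the $N_x$ are independent Poisson variables with means $\nu(\{x\})$. If $T(\theta)=\nu([\theta,\infty))$, then
\begin{equation}\label{eq:rep}
Y_\nu\ \text{has the law of}\ \int_0^\infty N(T(\theta))\dd\theta .
\end{equation}
Differentiating the Poisson probabilities gives, for a test function $f$,
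\begin{equation}\label{eq:der}
\frac{\partial\,\E f(Y_\nu)}{\partial\,\nu(\{x\})}=\E\big[f(Y_\nu+x)-f(Y_\nu)\big].
\end{equation}

\subsection{Technical Lemmas}

\begin{lemma}\label{lem:poi}
Let $e_1,\dots,e_n\ge0$ be independent and finitely valued. If $\sum_t\E\chi(e_t)\le\int\chi\dd\nu$ for every test function $\chi$, then $\sum_te_t\preceq Y_\nu$.
\end{lemma}
\begin{proof}
Let $e_t'$ be the sum of a Poisson$(1)$ number of independent copies of $e_t$. Superadditivity gives $\E\chi(e'_t)\ge\E\chi(e_t)$. Hence $\sum_te_t\preceq Y_{\nu_0}$, where $\nu_0$ is the sum of the laws of the $e_t$, restricted to $(0,\infty)$.

Put $\nu_\lambda=(1-\lambda)\nu_0+\lambda\nu$. By \eqref{eq:der}, the derivative of $\E f(Y_{\nu_\lambda})$ in $\lambda$ is $\int\chi_\lambda\dd(\nu-\nu_0)$, where $\chi_\lambda(x)=\E[f(Y_{\nu_\lambda}+x)-f(Y_{\nu_\lambda})]$. This $\chi_\lambda$ is a test function, so the derivative is nonnegative.
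\end{proof}

\begin{lemma}\label{lem:level}
Let $\xi_1,\dots,\xi_n\ge0$ sum to the indicator of an event $A$, and let $T=\sum_t\E[\xi_t\mid\F_t]$. Then $\E\psi(T)\le\Pr[A]\,\E\psi(Z)$ for every test function $\psi$.
\end{lemma}
\begin{proof}
Let $b=\E\psi(Z)$ and $H(u)=\E\psi(u+Z)-b$. Then $H$ is convex and $H(0)=0$. Superadditivity gives $H\ge\psi$. Differentiating $H(u)+b=e^u\int_u^\infty\psi(v)e^{-v}\dd v$ gives $H'=H-\psi+b$.

Let $T_{(t)}=\sum_{s\le t}\E[\xi_s\mid\F_s]$, which is $\F_t$-measurable. By convexity,
\[
\E H(T)\le\E\sum_t\E[\xi_t\mid\F_t]\,H'(T_{(t)})=\E\sum_t\xi_tH'(T_{(t)})\le\E\big[\mathbf 1_AH'(T)\big].
\]
Since $H-\psi\ge0$, the right side is at most $\E H(T)-\E\psi(T)+b\Pr[A]$. Cancel $\E H(T)$.
\end{proof}

\begin{lemma}\label{lem:maj}
Let $\mathcal C=\{T\in\R^r:T_1\ge\dots\ge T_r\ge0\}$. Let $\Phi$ be continuously differentiable on $\mathcal C$ with $\Phi(0)=0$. Suppose that each $\partial_i\Phi$ is bounded and nondecreasing in the coordinatewise order. Given $0\le a_1\le\dots\le a_r$, put $T_i^*(s)=(s-a_i)_+$. Then there are test functions $\psi_1,\dots,\psi_r$ with
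\[
\Phi(T)\le\sum_i\psi_i(T_i)\qquad\text{for all }T\in\mathcal C,
\]
and equality holds at every $T=T^*(s)$.
\end{lemma}
\begin{proof}
Define $\psi_i(u)=\int_0^u\partial_i\Phi(T^*(a_i+v))\dd v$. The integrand is bounded and nondecreasing, so $\psi_i$ is a test function.

Fix $T\in\mathcal C$. The coordinatewise minimum $T\wedge T^*(s)$ traces a path in $\mathcal C$ from $0$ to $T$. Its $i$-th coordinate moves at unit speed for $s\in(a_i,a_i+T_i)$ and is otherwise constant. Therefore
\[
\Phi(T)=\sum_i\int_{a_i}^{a_i+T_i}\partial_i\Phi\big(T\wedge T^*(s)\big)\dd s
\le\sum_i\int_{a_i}^{a_i+T_i}\partial_i\Phi\big(T^*(s)\big)\dd s=\sum_i\psi_i(T_i).
\]
If $T=T^*(s_0)$, all these integrals run over $s\le s_0$, where $T\wedge T^*(s)=T^*(s)$. So equality holds.
\end{proof}

\subsection{Main Proof}

Let $x_1<\dots<x_r$ be the positive values of $X$. Put $x_0=0$, $\Delta_i=x_i-x_{i-1}$ and $a_i=a_X(x_i)$. Read $d_t/X$ as zero when $X=0$. Define an $\F_n$-measurable random measure $\nu$ and its tails by
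\[
\nu(\{x_i\})=\sum_t\E\Big[\frac{d_t}{X}\mathbf 1_{X=x_i}\,\Big|\,\F_t\Big],\qquad T_i=\nu([x_i,\infty)).
\]
By \eqref{eq:chord}, $\chi(d_t)\le(d_t/X)\chi(X)$. Hence $\sum_t\E[\chi(d_t)\mid\F_t]\le\int\chi\dd\nu$ for every test function $\chi$.

Fix a test function $f$. Applying Lemma~\ref{lem:poi} and \eqref{eq:rep} conditionally on $\F_n$ gives
\[
\E f\Big(\sum_te_t\Big)\le\E\,\Phi(T),
\]
where, for deterministic $T\in\mathcal C$, we set $\Phi(T)=\E f(Y)$ with $Y=\sum_i\Delta_iN(T_i)$. By \eqref{eq:der},
\[
\partial_i\Phi(T)=\E\big[f(Y+x_i)-f(Y+x_{i-1})\big].
\]
This is bounded. It is nondecreasing in $T$, because $Y$ is and $f$ is convex. So Lemma~\ref{lem:maj} applies.

For each $i$, the variables $\xi_t=(d_t/X)\mathbf 1_{X\ge x_i}$ sum to the indicator of an event of probability $e^{-a_i}$. Lemma~\ref{lem:level} and the memorylessness of $Z$ give
\[
\E\psi_i(T_i)\le e^{-a_i}\E\psi_i(Z)=\E\psi_i\big(T_i^*(Z)\big).
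\]
Summing over $i$ and using both parts of Lemma~\ref{lem:maj},
\[
\E\,\Phi(T)\le\E\sum_i\psi_i\big(T_i^*(Z)\big)=\E\,\Phi\big(T^*(Z)\big)=\E f(\widehat X).
\]

Now suppose that $d_t\in\{0,1\}$. Apply Lemma~\ref{lem:poi} to the measure with one atom at $1$, of mass $\sum_t\E[d_t\mid\F_t]=\sum_i\Delta_iT_i$. Repeat the argument with $Y=N(\sum_i\Delta_iT_i)$. Here $\partial_i\Phi=\Delta_i\E[f(Y+1)-f(Y)]$ is again bounded and nondecreasing. Finally, $\sum_i\Delta_iT^*_i(Z)=\overline X$. \qed

\section{Proof of Theorem~\ref{thm:main} (Exact Characterization)}\label{app:main}

\subsection{Sufficiency}

Fix $m$. A randomized online algorithm assigns to each request sequence a distribution over its allocations, consistently under taking prefixes. Every such consistent family can be run online. These families form a closed convex subset $\mathcal A$ of a product of simplices, so $\mathcal A$ is compact.

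Each pair consisting of an instance and an allocation $\kk^*$ imposes one continuous affine inequality on $\mathcal A$, namely that of Definition~\ref{def:guar}. By compactness it suffices to satisfy any finite set of these inequalities. By the minimax theorem, it then suffices to satisfy the inequality in expectation under any given prior on finitely many pairs.

Fix such a prior. Pad its instances to a common length with end markers that have no value and no consumption. Let $\F_t$ be generated by the first $t$ requests. At time $t$, choose option $k$ with probability $\Pr[k^*_t=k\mid\F_t]$, using fresh randomness. The menu at time $t$ is $\F_t$-measurable, so $\E V(\kk)=\E V(\kk^*)$.

For a resource $j$, put $d_t=w_{t,k_t^*,j}$ and $e_t=w_{t,k_t,j}$. These satisfy the hypotheses of Theorem~\ref{thm:dec} with $X=y_j(\kk^*)$. Therefore
\[
\E f(y_j(\kk))\le\E f(\widehat X)\le\E h(y_j(\kk^*)).
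\]
Sum over $j$. For unit bundles, $X$ is an integer and we use $N(\overline X)$ in place of $\widehat X$.

\subsection{Necessity}\label{app:nec}

Suppose that $\E f(\widehat X)>\E h(X)$ for some finitely valued $X$.

\medskip\noindent\textbf{Discretization.} For large $n$ and $t\in[n]$, put
\[
z_t=q_X\Big(\ln\frac{n}{n-t+1/2}\Big),\qquad \lambda_t=\frac1{n-t+1}.
\]
Let $J$ be uniform on $[n]$. The variable $z_J$ takes values in the support of $X$, and its law converges to that of $X$. So $\E h(z_J)\to\E h(X)$.

Let $\beta_t$ be independent Bernoulli$(\lambda_t)$ variables, independent of $J$, and let $Y_n=\sum_{t\le J}z_t\beta_t$. For any fixed $\eta>0$, on the range $t\le(1-\eta)n$ we have, uniformly,
\[
\lambda_t\to0,\qquad \lambda_1+\dots+\lambda_t-\ln\frac n{n-t+1/2}\to0 .
\]
Also $\ln\frac n{n-J+1/2}$ converges in law to $Z$. By the Poisson limit theorem, $Y_n$ converges in law to $\widehat X$. Its mean is $\E z_J$, which tends to $\E\widehat X$. Subtracting an affine minorant from $f$ and applying Fatou's lemma gives $\liminf_n\E f(Y_n)\ge\E f(\widehat X)$. Fix $n$ with
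\begin{equation}\label{eq:gap}
\E f(Y_n)>\E h(z_J).
\end{equation}

\medskip\noindent\textbf{The instance.} Let $K$ be large. The resources are all arrays $\omega=(\omega_{t,k})_{t\in[n],k\in[K]}$ with $\omega_{t,k}\in[n-t+1]$. Put $\beta_{t,k}(\omega)=\mathbf 1[\omega_{t,k}=1]$. For a uniformly random resource, the $\beta_{t,k}$ are independent Bernoulli$(\lambda_t)$ variables.

Draw $k_1^*,\dots,k_n^*$ independently and uniformly from $[K]$. Let $J(\omega)$ be the first $t$ with $\beta_{t,k^*_t}(\omega)=1$. It exists because $\lambda_n=1$, and it is uniform on $[n]$ for a random resource. Request $t$ has $K$ options, all of value zero. Option $k$ consumes
\[
w_{t,k,\omega}=z_t\,\beta_{t,k}(\omega)\,\mathbf 1[J(\omega)\ge t].
\]
This request depends only on $k_1^*,\dots,k^*_{t-1}$.

\medskip\noindent\textbf{The costs.} The allocation $\kk^*$ puts load $z_{J(\omega)}$ on resource $\omega$. Its average $h$-cost per resource is $\E h(z_J)$.

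An online choice $k_t$ is independent of $k_t^*$. So with probability at least $1-n/K$ we have $k_t\ne k_t^*$ for all $t$. Fix any such $\kk$ and $\kk^*$. For a random resource, the variables $\beta_{t,k_t}$ are independent of each other and of $J$, since they involve different coordinates of $\omega$. The load $\sum_{t\le J}z_t\beta_{t,k_t}$ therefore has exactly the law of $Y_n$, and the average $f$-cost is $\E f(Y_n)$.

All loads lie in $[0,nz_n]$, where $f$ is bounded. The expected average cost of any algorithm is thus $\E f(Y_n)+O(1/K)$, with a constant that does not depend on the algorithm. For large $K$, inequality \eqref{eq:gap} shows that the guarantee fails for some $\kk^*$.

\medskip\noindent\textbf{Unit bundles.} Now $X$ is integer valued and $\E f(N(\overline X))>\E h(X)$. Replace $z_t\beta_t$ in $Y_n$ by an independent Binomial$(z_t,\lambda_t)$ variable. Then $Y_n$ converges in law to $N(\overline X)$, and we obtain \eqref{eq:gap} as before.

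Replace request $t$ by $z_t$ identical requests in which option $k$ consumes $\beta_{t,k}(\omega)\mathbf 1[J(\omega)\ge t]$. The benchmark chooses $k_t^*$ in all of them, so its loads are unchanged. With probability at least $1-\sum_tz_t/K$, the algorithm never chooses the benchmark's option.

Suppose that this happens, and that the algorithm chooses option $k$ in $n_{t,k}$ of the copies of request $t$. The load on a random resource is $\sum_{t\le J}\sum_kn_{t,k}\beta_{t,k}$, where the Bernoulli variables that occur are independent of $J$. By Jensen's inequality, a sum of $\ell$ independent copies of a variable $\beta$ is dominated by $\ell\beta$ in the convex order. The average cost is therefore at least $\E f(Y_n)$, and we conclude as before. \qed

\section{Proofs of Theorem~\ref{thm:power} and Corollary~\ref{cor:ret}}\label{app:power}

Write $D=D_\sigma$. Let $f$ be a cost or the negative of a return, and suppose that it satisfies \eqref{eq:deg}. The weights $\mu_i=e^{-S_i/\sigma}/D$ sum to one. For any $u_i\ge0$, finitely many of them nonzero, convexity and \eqref{eq:deg} give
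\begin{equation}\label{eq:jensen}
f\Big(\sum_iu_i\Big)\le\sum_i\mu_if(u_i/\mu_i)\le\sum_i\big(e^{S_i/\sigma}D\big)^{\sigma-1}f(u_i).
\end{equation}

\medskip\noindent\textbf{The guarantee.} Take $u_i=q_X(Z-S_i)$. By memorylessness, $\E f(q_X(Z-s))=e^{-s}\E f(X)$ for $s\ge0$. Integrating \eqref{eq:jensen} over $Z$ first,
\[
\E f(\widehat X)\le\E\Big[D^{\sigma-1}\sum_ie^{-S_i/\sigma}\Big]\E f(X)=C_\sigma\,\E f(X).
\]
By \eqref{eq:ratio}, $\alpha_\star(f)\le C_\sigma$ for costs of degree $\sigma$. Taking $f(y)=-y^\sigma$ with $\sigma<1$ gives $\alpha_\star(g)\ge C_\sigma$ for $g(y)=y^\sigma$.

\medskip\noindent\textbf{Tightness.} For $M>0$ let $X=e^{\min\{Z,M\}/\sigma}$, so that $\E X^\sigma=M+1$. When $Z=s\le M$, we have $\widehat X=e^{s/\sigma}\sum_{S_i<s}e^{-S_i/\sigma}$. These values of $Z$ contribute
\[
\int_0^M\E\Big(\sum_{S_i<s}e^{-S_i/\sigma}\Big)^\sigma\dd s=MC_\sigma+o(M)
\]
to $\E\widehat X^\sigma$. When $Z=M+u$, we have $\widehat X\le e^{M/\sigma}(N(u)+D')$, where $D'=\sum_{S_i>u}e^{-(S_i-u)/\sigma}$ has the law of $D$. These values contribute $O(1)$. Hence $\E\widehat X^\sigma/\E X^\sigma\to C_\sigma$ as $M\to\infty$, for every $\sigma>0$.

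Rounding $X$ down to finer and finer grids makes it finitely valued. Both moments converge by monotone convergence. This proves equality for power costs and power returns.

Now let $f$ be a cost with $f(\lambda y)/f(y)\to\lambda^\sigma$, and let $X$ be finitely valued. The record transform of $yX$ is $y\widehat X$. As $y\to\infty$, we have $\E f(yX)/f(y)\to\E X^\sigma$, while Fatou's lemma gives $\liminf\E f(y\widehat X)/f(y)\ge\E\widehat X^\sigma$. Thus $\alpha_\star(f)\ge C_\sigma$.

\medskip\noindent\textbf{Asymptotics.} We have $\E e^{\theta D}=e^{\sigma\Lambda(\theta)}$ with $\Lambda(\theta)=\int_0^1(e^{\theta x}-1)\dd x/x$. Take $\theta=\ln2$, for which $\Lambda'(\theta)=1/\theta$. Let $\widetilde\E$ denote expectation after tilting by $e^{\theta D}$. Then
\[
C_\sigma=e^{\sigma\Lambda(\theta)}\,\widetilde\E\big[D^\sigma e^{-\theta D}\big].
\]
The function $x^\sigma e^{-\theta x}$ has maximum $(\sigma/(e\theta))^\sigma$, attained at $x=\sigma/\theta$. It stays within a constant factor of this maximum at distance $O(\sqrt\sigma)$. Under the tilted law, $D$ has mean $\sigma/\theta$ and variance $O(\sigma)$. Chebyshev's inequality gives $C_\sigma=\Theta((c\sigma)^\sigma)$.

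\medskip\noindent\textbf{General returns.} Since $\widehat X\ge q_X(Z-S_1)$, every return satisfies
\[
\E g(\widehat X)\ge\E e^{-S_1}\cdot\E g(X)=\tfrac12\E g(X).
\]
For $g(y)=\min\{y,1\}$ and $X\equiv1$, we have $\E g(\widehat X)=\Pr[N(Z)\ge1]=1/2$. \qed

\section{Proof of Theorem~\ref{thm:alg} (Explicit Algorithm)}\label{app:alg}

We use the Mecke formula \cite[Theorem 4.1]{LP} in the following form. For measurable $G\ge0$,
\begin{equation}\label{eq:mecke}
\E\sum_iG(S_i,D)=\int_0^\infty\E\,G\big(s,D+e^{-s/\sigma}\big)\dd s .
\end{equation}

\medskip\noindent\textbf{The price curve.} Let $\rho(s)=\E(1+e^{s/\sigma}D)^{\sigma-1}$. This function is nondecreasing, and $\rho(s+u)\le e^{u(1-1/\sigma)}\rho(s)$ for $u\ge0$. The variable $e^{-Z/\sigma}$ has density $\sigma x^{\sigma-1}$ on $(0,1)$, so
\[
\E(1+be^{Z/\sigma})^{\sigma-1}=(1+b)^\sigma-b^\sigma\qquad(b\ge0).
\]
Comparing with \eqref{eq:phi} gives $\phi(s)=\E\rho(s+Z)$. It follows that $\phi$ is nondecreasing and that
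\[
\phi'=\phi-\rho,\qquad \phi\le\sigma\rho,\qquad \phi(s+\delta)\le e^\delta\phi(s).
\]
Formula \eqref{eq:mecke} with $G(s,D)=e^{-s/\sigma}D^{\sigma-1}$ gives $C_\sigma=\int_0^\infty e^{-s}\rho(s)\dd s=\phi(0)$.

Put $R(s)=\int_0^s\rho$ and $\Pi(s)=\int_0^s\phi$. Then $\Pi-R=\phi-C_\sigma\ge0$ and $\Pi\le\sigma R$. Let $\kappa=(1+\eps)e^{-2\delta}$. Since $\delta\le\eps/(4\sigma)$, we have $(1+\eps-\kappa)\Pi\le4\delta\sigma R\le\eps R$. Hence
\begin{equation}\label{eq:key}
\kappa\,\Pi-R\ \ge\ (1+\eps)(\Pi-R)=(1+\eps)(\phi-C_\sigma)\ \ge\ 0 .
\end{equation}

\medskip\noindent\textbf{Cost.} Steps 1 and 2 are deterministic, so the choices in step 3 are independent across requests. Fix a resource $j$ and let $T_j$ be its final step function. It is the tail of the measure $\nu$ that receives mass $\delta w/z$ at $z$ for each booking.

Each pick is served with probability $\delta$, and $\delta\chi(w)\le\delta(w/z)\chi(z)$ by \eqref{eq:chord}. So Lemma~\ref{lem:poi} gives $y_j(\kk)\preceq Y_\nu$. By \eqref{eq:rep}, $Y_\nu$ has the law of $\sum_iu(S_i)$, where $u(s)=\mathrm{Leb}\{\theta:T_j(\theta)\ge s\}$. Now \eqref{eq:jensen}, \eqref{eq:mecke} and Fubini's theorem yield
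\begin{equation}\label{eq:cost}
\E f_j(y_j(\kk))\le\int_0^\infty\rho(s)f_j(u(s))\dd s=\int_0^\infty R(T_j(\theta))\dd f_j(\theta).
\end{equation}

\medskip\noindent\textbf{Value.} Let $\Psi=\sum_j\int_0^\infty\Pi(T_j(\theta))\dd f_j(\theta)$. One booking on resource $j$ raises $T_j$ by at most $\delta$. It therefore raises $\Psi$ by at most
\[
\delta\,\frac wz\,e^\delta Q_j(z)\ \le\ \frac{\delta\,p_j(w)}{\kappa}.
\]
So $\delta$ times the sum of the tariffs of all picks is at least $\kappa\Psi$, evaluated at the end.

Fix an allocation $\kk^*$ with loads $y_j^*$. The functions $Q_j$ only grow. For each consumption $w>0$ that $\kk^*$ places on resource $j$, the choice $z=y_j^*$ is admissible in $p_j(w)$. Thus $p_j(w)\le(1+\eps)(w/y_j^*)\,Q_j(y_j^*)$ at all times, with the final $Q_j$ on the right. Each pick for request $t$ has utility at least that of $k_t^*$. Summing over all picks with weight $\delta$,
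\begin{equation}\label{eq:value}
\E V(\kk)-\kappa\Psi\ \ge\ V(\kk^*)-(1+\eps)\sum_jQ_j(y_j^*).
\end{equation}

\medskip\noindent\textbf{Conclusion.} Combining \eqref{eq:key}, \eqref{eq:cost} and \eqref{eq:value},
\begin{align*}
\E\Big[V(\kk)-\sum_jf_j(y_j(\kk))\Big]
&\ge V(\kk^*)+(1+\eps)\sum_j\Big[\int_0^\infty\big(\phi(T_j)-C_\sigma\big)\dd f_j-\int_0^{y_j^*}\phi(T_j)\dd f_j\Big]\\
&\ge V(\kk^*)-(1+\eps)\,C_\sigma\sum_jf_j(y_j^*).
\end{align*}
The last step drops the nonnegative part of the first integral beyond $y_j^*$. \qed

\section{Proof of Proposition~\ref{prop:osw} (Submodular Welfare)}\label{app:osw}

There are $M$ bidders and $B$ stages, with $M$ items per stage. In each stage, a hidden uniformly random permutation makes each bidder the \emph{owner} of one item. Fix a small rational $\eta>0$. The ground set of bidder $i$ is a finite uniform probability space with independent events $E_{i,t}$ of probability $\eta$, one for each item $t$.

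For bidder $i$, item $t$ covers $E_{i,t}$ minus all events $E_{i,s}$ of earlier items $s$ that $i$ owns. A bidder's value is the measure covered by its items. The first $t$ items depend only on the owners of the first $t-1$. Giving every item to its owner yields welfare $M(1-(1-\eta)^B)$.

Consider any online algorithm. In each stage it gives at most $H_M=\sum_{k\le M}1/k$ items to their owners in expectation. Let $n_{i,r}$ be the number of items that bidder $i$ receives in the first $r$ stages, so $\sum_in_{i,r}\le Mr$.

Say that a point of bidder $i$ has \emph{rank} $r$ if it is covered by the item that $i$ owns in stage $r$. These points have measure $\eta(1-\eta)^{r-1}$. No later item covers them, and neither does any other item owned by $i$. The events of items not owned by $i$ are independent of the rank. So unless $i$ receives the item it owns in stage $r$, at most a fraction $1-(1-\eta)^{n_{i,r}}$ of its rank-$r$ points is covered. Points with no rank have measure $(1-\eta)^B$.

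By concavity in $n_{i,r}$, the expected welfare is at most
\[
\sum_{r\ge1}\eta(1-\eta)^{r-1}\Big[M\big(1-(1-\eta)^r\big)+H_M\Big]+M(1-\eta)^B
=\frac M{2-\eta}+H_M+M(1-\eta)^B .
\]
Let $M,B\to\infty$ and then $\eta\to0$. \qed

\section{Proof of Theorem~\ref{thm:single} (Single-Resource Options)}\label{app:single}

Let $r_0=1/(e^{1/\sigma}-1)$. Then $\sigma\ln(1+1/r_0)=1$ and $(r_0+1)^\sigma-r_0^\sigma=C'_\sigma$. The function
\[
b(r)=r(r+1)\big[(r+1)^{\sigma-1}-r^{\sigma-1}\big]=(\sigma-1)\int_0^1\frac r{r+u}\,(r+1)(r+u)^{\sigma-1}\dd u
\]
is increasing. Put $\lambda=b(r_0)$. The derivative of $(r+1)^\sigma-r^\sigma+\lambda\sigma\ln(1+1/r)$ has the sign of $b(r)-\lambda$. So this expression is minimized at $r_0$, with value $C'_\sigma+\lambda$.

Choose $\eta\in(0,1)$ with $\lambda\sigma\ln(1/\eta)\ge C'_\sigma+\lambda$, and let $\ell(r)=\lambda\sigma\ln\max\{r,\eta\}$. Treating $r\ge\eta$ and $r<\eta$ separately gives
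\begin{equation}\label{eq:step}
(r+1)^\sigma-r^\sigma+\ell(r+1)-\ell(r)\ \ge\ C'_\sigma+\lambda\qquad(r\ge0).
\end{equation}

Start with $m$ resources present. For $s=m,m-1,\dots,1$, a request of value zero arrives and must place load $z_s=s^{-1/\sigma}$ on one of the $s$ present resources. A uniformly random present resource then leaves, except in the last round. Giving each request to the resource that leaves next costs $\sum_s1/s=H_m$.

Fix an online algorithm, and let $W$ be the average of $\ell(y_j/z_s)$ over the present resources. It changes in three ways.
\begin{itemize}
\item Serving the request raises the cost plus $W$ by at least $(C'_\sigma+\lambda)/s$, by \eqref{eq:step}.
\item A departure leaves $W$ unchanged in expectation.
\item Replacing $z_s$ by $z_{s-1}$ lowers $W$ by at most $\lambda\ln\frac s{s-1}$. These losses total at most $\lambda\ln m\le\lambda H_m$.
\end{itemize}
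Initially $W=\ell(0)$. The last resource receives the request of round $s$ with probability $1/s$, so its expected final load is $\sum_sz_s/s\le1+\sigma$. By Jensen's inequality, the final $W$ has expectation at most $\lambda\sigma\ln(2+\sigma)$. The expected cost is therefore at least $C'_\sigma H_m-O(1)$. Letting $m\to\infty$ gives $\alpha\ge C'_\sigma$.

Finally, let $U$ be uniform on $(0,1)$. The nonconstant variable $(r_0+1)e^{-U/\sigma}$ has mean $\sigma$ and $\sigma$-th moment $C'_\sigma$. Hence $C'_\sigma>\sigma^\sigma$. \qed

\end{document}
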